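\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Markov Chain on Orbit Segments]{Convergence and Sharp Error Bounds for the Markov Chain on Orbit Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37M25; Secondary 37C40, 37D20}

\begin{abstract}
Labovsky and Li tested numerically a Markov chain on orbit segments of time length $T$. We prove convergence theorems for this chain. For every $C^\infty$ map in dimension $d$, every fine mesh limit on cubic grids has entropy at least the sum of the positive Lyapunov exponents of the chain, minus $(d\log 2)/T$. For the Lorenz attractor, the statistics of the segments converge to the physical measure when $T\to\infty$ and the mesh tends to zero, at any relative speed. For a hyperbolic attractor, the fine mesh error is $O(T^{-1/2})$ for cells of any shape with volume comparable to that of a cube of the mesh size. If such cells are convex and the attractor is mixing with one unstable direction, the error is $O(1/T)$, uniformly in the mesh. A solenoid shows that all three orders in $T$ are optimal.
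\end{abstract}

\maketitle
\tableofcontents

\section{Markov Chain Approximation}

In \cite{Li07}, Li described the orbits in an attractor by finitely many segments of a fixed time length $T$, one for each cell of a partition. Labovsky and Li \cite{LL10} joined the segments at random and obtained a Markov chain. On the basis of numerical tests, they suggested that the statistics of the segments can describe a strange attractor. We prove that this is so for the Lorenz attractor and for hyperbolic attractors, and for the latter we determine the order of the error.

Let $M=\Tor^{d'}\times\R^{d-d'}$ and let $F:M\to M$ be $C^\infty$. For a flow, $F$ is the time-one map. A \emph{cell system} consists of an integer $T\ge1$ and disjoint Borel sets $A_1,\dots,A_N$ of positive volume whose union $X$ satisfies $F^T(X)\subset X$. We always assume that the sets $F^t(X)$, $t\geq 0$, lie in one fixed compact set $Y$. The \emph{mesh} and the \emph{shape constant} are
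\[
\ep=\max_i\operatorname{diam}A_i,\qquad
K=\frac{\vol(\Delta)}{\min_i\vol(A_i)},\qquad\text{where }\Delta=\bigcup_i(A_i-A_i).
\]
For a grid of equal cubes, $K\le2^d$. If $\vol(A_i)\ge\kappa\ep^d$ for all $i$, then $K\le 2^d/\kappa$. The transition matrix is
\[
P=(\sigma_{ij}),\qquad \sigma_{ij}=\frac{\vol(A_j\cap F^{-T}A_i)}{\vol(A_j)} .
\]
Let $p$ be any probability vector with $Pp=p$. Let $m_j$ be normalized volume on $A_j$, and put $\pi=\sum_jp_jm_j$. The object of this paper is the \emph{segment measure}
\begin{equation}\label{seg}
\mu=\frac1T\sum_{t=0}^{T-1}F^t_*\pi .
\end{equation}
It is the distribution of a random point on a random segment. For a flow we also use $\bar\mu=\frac1T\int_0^TF^t_*\pi\,dt$. We write $\mu(\ph)=\int\ph\,d\mu$.

The chain is realized as follows. Choose $y_0$ with law $\pi$, and choose $y_{j+1}$ uniformly in the cell that contains $F^Ty_j$. The sequence $(y_j)$ is stationary. Put
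\[
x_{jT+t}=F^ty_j\qquad(0\le t<T).
\]
Then $\mu$ is the law of $x_t$ when $t$ is uniform in $\{0,\dots,T-1\}$. For a matrix $L$ let $\|\wedge L\|=\max_{0\le l\le d}\|\wedge^lL\|$. The sum of the positive Lyapunov exponents of the chain is
\[
\chi=\lim_{n\to\infty}\frac1{nT}\,\E\log\big\|\wedge\big(DF(x_{nT-1})\cdots DF(x_0)\big)\big\| .
\]
The limit exists by subadditivity.

The matrix used in \cite{LL10} is $\Lambda=(\rho_{ij})$ with $\rho_{ij}=\vol(F^TA_j\cap A_i)/\vol(F^TA_j)$. It equals $P$ when $F$ is injective with constant Jacobian, as for the H\'enon map and the Lorenz system. Also, the segments in \cite{LL10} start at the centres of the cells. For fixed $T$ this moves each point by $O(\ep)$, so it does not change the limits of \eqref{seg} as $\ep\to0$.

\section{Ulam Approximation}

The matrix $P$ is Ulam's matrix \cite{Ul60} for $F^T$. Convergence of its stationary vector is known for piecewise expanding interval maps \cite{Li76,BK97}. For Anosov maps in dimension two, Froyland \cite{Fr95} proved convergence to the SRB measure when the cells form Markov partitions. Blank, Keller and Liverani \cite{BKL02} allowed general cells by adding a smoothing noise. They also showed that the unmodified matrix can have spurious eigenvalues, and left open the stability of the SRB measure.

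We use neither Markov partitions as cells, nor added noise, nor any genericity assumption. Instead we average along the segments and let $T$ grow. If $T$ is a large multiple of $\log(1/\ep)$, then $F^T$ spreads each cell over a hyperbolic attractor, and convergence follows from exponential mixing. The point of our results is that $T$ need not depend on $\ep$ at all.

For small independent random perturbations of a $C^\infty$ diffeomorphism, Cowieson and Young \cite{CY05} bounded the entropy of a zero-noise limit from below by the perturbed Lyapunov exponents. Their method does not apply directly here, because the jump $y_{j+1}-F^Ty_j$ depends discontinuously on the position, at the scale of the jump itself. We show that this dependence costs at most $\log K$ in entropy per segment, and that a loss of this order does occur.

\section{Transition Matrix}

We first dispose of the conjecture in \cite{LL10} that the transition matrix of the tent map tends to the uniform matrix. For the exact matrix this is classical mixing, and we claim no novelty. Let $f$ be the tent map with peak at $a$, let $\bar a=\max(a,1-a)$, and cut $[0,1]$ into $N$ equal cells. The map $f^T$ has affine branches onto $[0,1]$, defined on intervals of length at most $\bar a^T$. Each such interval sends the fraction $1/N$ of its length to $A_i$, and at most two of them lie only partly in $A_j$. Hence
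\[
|\sigma_{ij}-1/N|\le 2N\bar a^T .
\]
The matrix $\Lambda$ is exactly uniform once $2N\bar a^T\le1$, since each cell then contains a whole branch interval. These statements need $T$ of order $\log N$. The theorems below do not.

\section{Entropy Inequality}

In a sequence of cell systems, the subscript $k$ marks the data of the $k$-th system. We write $h(\mu)$ for the entropy of an $F$-invariant probability.

\begin{theorem}\label{T1}
Suppose that $\ep_k\to0$ or $T_k\to\infty$, and that the segment measures $\mu_k$ converge weakly to $\mu$. Then $\mu$ is $F$-invariant and
\[
h(\mu)\ \ge\ \limsup_{k\to\infty}\Big(\chi_k-\frac{\log K_k}{T_k}\Big).
\]
\end{theorem}

After changing $F$ away from $Y$, we may assume that all its derivatives are bounded. We use the following lemma of Yomdin and Gromov \cite{Yo87,Gr87}.

\smallskip\noindent
(YG) \emph{For each $r\geq1$ there is $c=c(r,d)$ with the following property. Let $1\le l\le d$ and $R\ge1$, and let $g:[0,1]^l\to\R^d$ satisfy $\|D^sg\|\le R$ for $1\le s\le r$. Then the preimage of any unit ball is covered by the images of at most $cR^{l/r}$ $C^r$ maps $\psi:[0,1]^l\to[0,1]^l$ with $\|D^s(g\circ\psi)\|\le1$ for $1\le s\le r$.}
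\smallskip

The next lemma is Yomdin's local volume estimate for a sequence of maps, in an integrated form. Related uses of it appear in \cite{Ko98,Bu20}.

\begin{lemma}\label{L1}
For each $\eta>0$ there are $\delta,C>0$ with the following property. Let $w_1,\dots,w_n\in M$ be arbitrary, and put $G_0=\mathrm{id}$ and $G_t=F\circ G_{t-1}+w_t$. Let $Q_0,\dots,Q_{n-1}$ be Borel sets of diameter at most $\delta$, and put $B=\bigcap_{t<n}G_t^{-1}Q_t$. Then
\[
\int_B\|\wedge DG_n(x)\|\,dx\le Ce^{\eta n}.
\]
\end{lemma}

\begin{proof}
Let $L=\max(1,\sup\|DF\|)$, and choose $r$ with $(d/r)\log L\le\eta/2$. Let $H$ be a composition of $q$ maps of the form $F+w$, lifted to $\R^d$. If $\delta\le1$ is small in terms of $q$ and $r$, then $H_\delta(v)=\delta^{-1}H(\delta v)$ has all derivatives of orders $1,\dots,r$ bounded by $L^q$, whatever the translations are.

Call a map $\sigma:[0,1]^l\to\R^d$ \emph{small} if these derivatives are bounded by $1$. For small $\sigma$, the derivatives of $H_\delta\circ\sigma$ are bounded by $c_1L^q$, where $c_1=c_1(r,d)$. By (YG), the part of $H_\delta\circ\sigma$ in a unit ball is covered by at most $c_2L^{qd/r}$ small reparametrizations, where $c_2=c_2(r,d)$. Choose $q$ with $\log c_2\le q\eta/2$, so that this number is at most $e^{\eta q}$. Then fix $\delta$, so small that in addition the image of $H(\delta\sigma)$ meets at most one lift of any $\delta$-ball of $M$.

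The set $Q_0$ lies in a cube of side $\delta$. Fix a set $I$ of $l\geq 1$ coordinates, and a slice of this cube parallel to them. After rescaling, the slice is parametrized by a small map. Apply the preceding step $j=\lfloor(n-1)/q\rfloor$ times, using the sets $Q_q,\dots,Q_{jq}$. The part of $B$ in the slice is then covered by at most $e^{\eta n}$ parametrized pieces, on each of which $G_{jq}$ has derivative at most $1$. The remaining steps, at most $q$ in number, multiply $l$-dimensional Jacobians by at most $L^{qd}$.

Let $e_I$ be the wedge of the coordinate vectors in $I$. By the area formula, the integral of $|(\wedge^lDG_n)e_I|$ over the part of $B$ in the slice is at most $L^{qd}e^{\eta n}$. Integrate over the other coordinates and sum over $I$, the empty set contributing at most $1$. This gives the lemma with $C=2^dL^{qd}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\eta>0$ and take $\delta$ from Lemma \ref{L1}. Let $\mathcal Q$ be a finite partition of a neighbourhood of $Y$ into sets of diameter at most $\delta$ with $\mu$-null boundaries. In the first three steps we fix one cell system and drop the subscript $k$. Let $\xi_t$ be the element of $\mathcal Q$ containing $x_t$, and write $H$ for Shannon entropy.

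\emph{Step 1: comparison with independent jumps.} Put $\omega_j=y_j-F^Ty_{j-1}$. Given the past, $\omega_j$ is uniform on a translate of a cell, and this translate lies in $\Delta$. Its conditional density is therefore at most $K/\vol(\Delta)$. Hence
\begin{equation}\label{dom}
\text{law of }(y_0,\omega_1,\dots,\omega_n)\ \le\ C_\pi K^n\,\vol\otimes\, m_\Delta^{\otimes n},
\end{equation}
where $m_\Delta$ is normalized volume on $\Delta$ and $C_\pi$ bounds the density of $\pi$.

\emph{Step 2: entropy of the itinerary.} Put
\[
\xi=(\xi_0,\dots,\xi_{nT-1}),\qquad
\Phi=\big\|\wedge\big(DF(x_{nT-1})\cdots DF(x_0)\big)\big\|.
\]
For fixed $\omega$ we have $x_t=G_t(y_0)$, with $w_{jT}=\omega_j$ and all other $w_t$ zero. By \eqref{dom} and Lemma \ref{L1}, every word $a$ satisfies
\[
\E\big[\Phi\,1_{\{\xi=a\}}\big]\le R_n:=C_\pi K^nCe^{\eta nT}.
\]
Let $\lambda(a)$ be the probability that $\xi=a$. Jensen's inequality gives
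\begin{align*}
\E\log\Phi-H(\xi)&=\E\log\big(\Phi\,\lambda(\xi)\big)\\
&\le\log\sum_a\lambda(a)\,\E\big[\Phi\,1_{\{\xi=a\}}\big]\le\log R_n .
\end{align*}
Consequently
\begin{equation}\label{rate}
\liminf_{n\to\infty}\frac{H(\xi)}{nT}\ge\chi-\frac{\log K}{T}-\eta .
\end{equation}

\emph{Step 3: words of fixed length.} We use Misiurewicz's averaging argument \cite{Mi76}. Cut $[0,nT)$ into an initial piece and blocks of length $m$, in each of the $m$ possible ways. Adding the resulting inequalities gives
\[
mH(\xi)\le\sum_{t=0}^{nT-1}H(\xi_t,\dots,\xi_{t+m-1})+m^2\log\#\mathcal Q .
\]
Let $\lambda_m$ be the law of $(\xi_t,\dots,\xi_{t+m-1})$ with $t$ uniform in $\{0,\dots,T-1\}$. The law of the process is $T$-periodic and $H$ is concave, so the sum is at most $nTH(\lambda_m)$. With \eqref{rate} this gives, for every $m$,
\begin{equation}\label{words}
\frac1mH(\lambda_m)\ge\chi-\frac{\log K}T-\eta .
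\end{equation}

\emph{Step 4: the limit.} With $t$ uniform as above, the difference between $(x_t,\dots,x_{t+m-1})$ and $(x_t,Fx_t,\dots,F^{m-1}x_t)$ tends to zero in probability as $k\to\infty$. Indeed, the jumps have size at most $\ep_k$, and the window contains a jump with probability at most $m/T_k$. Since $x_t$ and $x_{t+1}$ both have law $\mu_k$, the measure $\mu$ is invariant. Since $\mu(\partial\mathcal Q)=0$, the left side of \eqref{words} converges to $\frac1mH_\mu(\bigvee_{t<m}F^{-t}\mathcal Q)$. Let $m\to\infty$ and then $\eta\to0$.
\end{proof}

\section{H\'enon Map}

Theorem \ref{T1} assumes no hyperbolicity. It therefore applies to the H\'enon map $F(x,y)=(y+1-1.4x^2,\,0.3x)$, with square cells in a trapping region. For fixed $T$, every fine mesh limit satisfies
\[
h(\mu)\ge\limsup_k\chi_k-\frac{2\log2}{T}.
\]
At the value $T=250$ used in \cite{LL10}, the loss is less than $0.006$.

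Now let $T_k\to\infty$, and let $\lambda^+$ be the positive part of the top Lyapunov exponent of $F$. Suppose that $\limsup\chi_k\ge\mu(\lambda^+)>0$. Then Theorem \ref{T1} and Ruelle's inequality give $h(\mu)=\mu(\lambda^+)$. By \cite{LY85}, almost every ergodic component of $\mu$ with a positive exponent is an SRB measure. We cannot verify this condition on the exponents for the H\'enon map. For the systems in the next two sections it is automatic.

\section{Lorenz System}

Let $U$ be a bounded open set with $F(\overline U)\subset U$, and suppose that $F$ maps a neighbourhood of $\overline U$ diffeomorphically onto its image. Put $\Gamma=\bigcap_nF^n(\overline U)$. From now on the cells lie in $U$. Every sufficiently fine grid provides such a cell system for all $T$: take the cubes that meet a slightly smaller trapping region.

Suppose that $\Gamma$ has a dominated splitting $E\oplus E^{cu}$, with $E^{cu}$ dominating, and put $J=\log|\det(DF|_{E^{cu}})|$.

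\begin{lemma}\label{L2}
If $\ep_k\to0$ and $\mu_k\to\mu$, then $\mu$ is carried by $\Gamma$ and
\[
h(\mu)\ge\mu(J)-\liminf_k\frac{\log K_k}{T_k}.
\]
\end{lemma}

\begin{proof}
Let $\Omega_\ep\subset\overline U^{\mathbb Z}$ be the compact shift invariant set of sequences with $|x_{t+1}-Fx_t|\le\ep$ for all $t$. As $\ep\downarrow0$ these sets decrease to $\Omega_0$, the set of orbits in $\Gamma$. The cocycle $DF(x_0)$ over the shift has a dominated splitting on $\Omega_0$. By the persistence of domination \cite[Appendix B]{BDV05}, the splitting extends continuously and invariantly to $\Omega_\ep$ for some $\ep>0$. Let $\tilde J$ be the resulting continuous extension of $J$.

Extend the $k$-th stationary chain to negative times, and shift $(x_t)$ by a uniform time in $\{0,\dots,T_k-1\}$. This gives a shift invariant probability $\tilde\mu_k$ on $\Omega_{\ep_k}$ whose $x_0$-marginal is $\mu_k$. Every limit of $\tilde\mu_k$ lives on $\Omega_0$. So $\mu$ is carried by $\Gamma$, and $\tilde\mu_k$ converges to the lift of $\mu$ to $\Omega_0$. The norm $\|\wedge L\|$ is at least the Jacobian of $L$ on any subspace. Hence $\chi_k\ge\tilde\mu_k(\tilde J)\to\mu(J)$, and Theorem \ref{T1} applies.
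\end{proof}

A \emph{singular hyperbolic attractor} of a three-dimensional flow is a transitive attracting set whose equilibria are hyperbolic, and which has a dominated splitting $E^s\oplus E^{cu}$ such that the line $E^s$ is uniformly contracted and area in the plane $E^{cu}$ is uniformly expanded. Tucker \cite{Tu02} proved that the Lorenz system with parameters $10$, $28$, $8/3$ has one. The system in \cite{LL10} is a linear rescaling of it.

Such an attractor has a unique physical measure $\mu_*$ \cite{APPV09}. Every flow invariant probability $\nu$ on it satisfies $h(\nu)\le\nu(J)$ by Ruelle's inequality, and equality holds only for $\nu=\mu_*$ \cite{APPV09,Ar21}.

\begin{theorem}\label{T2}
Let $\Gamma$ be a singular hyperbolic attractor of a $C^\infty$ three-dimensional flow, for example the Lorenz attractor. If $\ep_k\to0$ and $(\log K_k)/T_k\to0$, then $\bar\mu_k\to\mu_*$ for every choice of the stationary vectors. In particular this holds on cubic grids whenever $\ep_k\to0$ and $T_k\to\infty$.
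\end{theorem}

\begin{proof}
It suffices to treat a subsequence along which $\mu_k\to\mu$. Then
\[
\bar\mu_k=\int_0^1F^s_*\mu_k\,ds\ \longrightarrow\ \bar\mu=\int_0^1F^s_*\mu\,ds,
\]
and $\bar\mu$ is flow invariant. Each $F^s$ commutes with $F$, and entropy is affine, so $h(\bar\mu)=h(\mu)$. With $J_s=\log|\det(DF^s|_{E^{cu}})|$ we have $J\circ F^s-J=J_s\circ F-J_s$, so $\bar\mu(J)=\mu(J)$. Lemma \ref{L2} gives $h(\bar\mu)\ge\bar\mu(J)$. Therefore $\bar\mu=\mu_*$.
\end{proof}

\section{Hyperbolic Attractors}

Now let $\Gamma$ be a transitive hyperbolic attractor of $F$, with $E^{cu}=E^u$ and SRB measure $\mu_*$. The first bound allows cells of arbitrary shape and any unstable dimension.

\begin{theorem}\label{T3}
For each H\"older function $\ph$ there is a constant $C_\ph$ with the following property. If $T_k=T$, $K_k\le K$, $\ep_k\to0$ and $\mu_k\to\mu$, then
\[
|\mu(\ph)-\mu_*(\ph)|\le C_\ph\sqrt{\frac{\log K}{T}} .
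\]
\end{theorem}

\begin{proof}
We turn the entropy bound into a bound on averages, as in effective uniqueness theorems such as \cite{Ka15}. The pressure
\[
\mathcal P(s)=\sup_\nu\big(h(\nu)-\nu(J)+s\nu(\ph)\big),
\]
where $\nu$ runs over the invariant probabilities on $\Gamma$, is real analytic, with $\mathcal P(0)=0$ and $\mathcal P'(0)=\mu_*(\ph)$ \cite{Bo75,Ru78}. Also $\mathcal P(s)\le|s|\sup_\Gamma|\ph|$. Hence $\mathcal P(s)\le s\mu_*(\ph)+Cs^2$ for all real $s$. By Lemma \ref{L2},
\[
s\big(\mu(\ph)-\mu_*(\ph)\big)\le\frac{\log K}T+Cs^2 .
\]
Optimize over $s$.
\end{proof}

For convex cells the error is much smaller, and no limit in the mesh is needed. We write $\|\ph\|_\alpha$ for the $\alpha$-H\"older norm.

\begin{theorem}\label{T4}
Suppose that $\Gamma$ is topologically mixing and $\dim E^u=1$. There are a neighbourhood $U$ of $\Gamma$ and $\ep_0>0$ such that, for all $\kappa>0$ and $\alpha\in(0,1]$, there is $C$ with the following property. For every $T\ge1$, every cell system in $U$ with mesh $\ep\le\ep_0$ and convex cells of volume at least $\kappa\ep^d$, and every stationary vector,
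\[
|\mu(\ph)-\mu_*(\ph)|\le\frac{C\|\ph\|_\alpha}{T}.
\]
\end{theorem}

The proof constructs an approximate solution of the Poisson equation of the chain. It uses Dolgopyat's method of standard pairs \cite{Do04}.

Fix a small trapping neighbourhood $U_0$ of $\Gamma$, and a continuous invariant cone field around $E^u$ on it. An \emph{arc} is a probability measure $\gamma=F^n_*m_S$, where $n\ge0$ and $m_S$ is normalized length on a straight segment $S\subset U_0$ tangent to the cones. Its length is the length of the curve $F^nS$. Images of arcs are arcs, and so are their normalized restrictions to subcurves. We use three standard facts. There are $C_0\ge1$, $\delta_0>0$ and $\theta<1$ such that:
\begin{enumerate}
\item[(H1)] For $x\in U_0$ and a unit vector $v$ in the cone at $x$, we have $|DF^n(x)v|\ge C_0^{-1}\theta^{-n}$ and $\|DF^n(x)\|\le C_0|DF^n(x)v|$.
\item[(H2)] If $x,y\in U_0$ and $|F^jx-F^jy|\le\delta_0$ for $0\le j<n$, then $\|DF^n(y)\|/\|DF^n(x)\|$ lies in $[C_0^{-1},C_0]$.
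\item[(H3)] For all $\alpha,\delta>0$ there are $C_1$ and $\theta_1<1$ such that every arc $\gamma$ of length at least $\delta$ satisfies $|\gamma(\ph\circ F^n)-\mu_*(\ph)|\le C_1\theta_1^n\|\ph\|_\alpha$.
\end{enumerate}
Here (H2) is bounded distortion on Bowen balls, and (H3) is exponential mixing for standard pairs. We recall how (H3) follows from the Ruelle--Perron--Frobenius theorem \cite{Bo75}. Arcs have uniformly bounded curvature and distortion. Stable holonomy carries a piece of an arc of fixed small length to an unstable interval in $\Gamma$ with a uniformly H\"older density, and it changes $\ph\circ F^n$ by an exponentially small amount. That interval is a union of Markov cylinders, boundedly many of each generation $j$, each of mass exponentially small in $j$. One applies the theorem to the cylinders with $j\le n/2$.

Choose $U$ and $\ep_0$ so that the $4\ep_0$-neighbourhood of $U$ lies in $U_0$, and so that the cones over any ball of radius $3\ep_0$ centred in $U$ have a common direction. Normalize $\ph$ so that $\mu_*(\ph)=0$ and $\|\ph\|_\alpha\le1$. By (H1) and (H3), the series
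\[
\Sigma(\gamma)=\sum_{n\ge0}\gamma(\ph\circ F^n)
\]
converges for every arc. It can be large for a short arc, but nearby short arcs give nearly the same value.

\begin{lemma}\label{L3}
Let $\ep\le\ep_0$. Let $\gamma,\gamma'$ be arcs of lengths $r,r'\le2\ep$ through points $x\in U$ and $x'$ with $|x-x'|\le\ep$. Then
\[
|\Sigma(\gamma)-\Sigma(\gamma')|\le C\Big(1+\log\frac{2\ep}{r}+\log\frac{2\ep}{r'}\Big).
\]
\end{lemma}

\begin{proof}
Both arcs lie in the closed ball $B$ of radius $3\ep$ about $x$. Put $a_n=\|DF^n(x)\|$ and $\delta=\delta_0/(3C_0)$. Let $m$ be the first $n$ with $\ep a_n\ge\delta$. We claim that, for $y\in B$ and $n\le m$,
\begin{equation}\label{ball}
C_0^{-1}a_n\le\|DF^n(y)\|\le C_0a_n,\qquad |F^ny-F^nx|\le3C_0\ep a_n .
\end{equation}
Indeed, if \eqref{ball} holds at all times before $n$, then the orbits of $x$ and $y$ stay $\delta_0$-close at those times. So (H2) gives the first estimate at time $n$ on all of $B$, and the mean value inequality gives the second.

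By (H1), $a_n\le C_0^2\theta^{m-1-n}a_{m-1}$ for $n<m$. Since $\ep a_{m-1}<\delta$, we get
\[
\sum_{n<m}|\gamma(\ph\circ F^n)-\gamma'(\ph\circ F^n)|\le\sum_{n<m}(6C_0\ep a_n)^\alpha\le C.
\]
By \eqref{ball} and (H1), the arc $F^m_*\gamma$ has length at least $ra_m/C_0^2\ge\delta r/(C_0^2\ep)$. After at most $C(1+\log(2\ep/r))$ further steps its length is at least $\delta$. Each of these steps contributes at most $1$ to $\Sigma(\gamma)$ in absolute value, and by (H3) the remaining terms contribute at most $C$. The same holds for $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For each $i$, choose a straight arc $\gamma_i$ of length $\ep$ through a point of $A_i$, in a direction common to the nearby cones. Put $V_i=\Sigma(\gamma_i)$, and let $V=V_i$ on $A_i$.

Disintegrate $m_j$ along the lines parallel to $\gamma_j$. By convexity the conditional measures are straight arcs $\gamma$, of lengths $r(\gamma)\le\ep$. The projection of $A_j$ along these lines has $(d-1)$-volume at most $\ep^{d-1}$. So the arcs with $r(\gamma)\le s\ep$ have total $m_j$-mass at most $s/\kappa$. Consequently
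\[
e(\gamma)=1+\log\frac{2\ep}{r(\gamma)}
\]
has mean bounded in terms of $\kappa$ alone. By Lemma \ref{L3},
\begin{equation}\label{start}
\Sigma(\gamma)=V_j+O(e(\gamma)).
\end{equation}

If $F^T_*\gamma$ is longer than $2\ep$, cut it into arcs with lengths in $[\ep,2\ep]$. Otherwise leave it whole. By (H1), every piece $\gamma'$ has length between $r(\gamma)/C_0$ and $2\ep$. By Lemma \ref{L3}, $\Sigma(\gamma')=V_i+O(e(\gamma))$ for \emph{every} cell $A_i$ that $\gamma'$ meets. Hence $\Sigma(\gamma')=\gamma'(V)+O(e(\gamma))$, however the cell boundaries cut $\gamma'$. Averaging over the pieces gives
\begin{equation}\label{end}
\Sigma(F^T_*\gamma)=\gamma(V\circ F^T)+O(e(\gamma)).
\end{equation}
The constants in \eqref{start} and \eqref{end} do not depend on $T$ or $\ep$.

Now $\Sigma(\gamma)-\Sigma(F^T_*\gamma)=\sum_{t<T}\gamma(\ph\circ F^t)$. Subtract \eqref{end} from \eqref{start}, and average over $\gamma$:
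\[
\sum_{t<T}m_j(\ph\circ F^t)=V_j-\sum_i\sigma_{ij}V_i+O(1).
\]
Multiply by $p_j$ and sum over $j$. The terms containing $V$ cancel because $Pp=p$. Thus $T\mu(\ph)=O(1)$.
\end{proof}

\section{Solenoid}

Consider the map of $\Tor\times\mathbb C$ given by
\[
F(u,z)=(3u,\ \lambda z+e^{2\pi iu}),\qquad\lambda=3^{-8}.
\]
It embeds the solid torus $S=\{|z|\le2\}$ in its interior. Its attractor is a mixing hyperbolic attractor with $\dim E^u=1$, and the $u$-marginal of $\mu_*$ is Lebesgue measure. The derivative is triangular, so every chain has $\chi=\log3$.

\begin{theorem}\label{T5}
There are $\kappa,c>0$ with the following properties. All cell systems below have cells of volume at least $\kappa\ep^3$.
\begin{enumerate}
\item For every $T\ge1$ there are cell systems with convex cells and $\ep_k\to0$ such that every limit $\mu$ of the segment measures satisfies
\[
h(\mu)\le\log3-\frac cT,\qquad|\mu(\cos2\pi u)-\mu_*(\cos2\pi u)|\ge\frac1{30T}.
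\]
\item For every large $T$ there are cell systems with $\ep_k\to0$ such that every limit $\mu$ satisfies
\[
|\mu(\sin2\pi u)-\mu_*(\sin2\pi u)|\ge\frac c{\sqrt T}.
\]
\end{enumerate}
Thus the orders in $T$ in Theorems \ref{T1}, \ref{T3} and \ref{T4} are optimal, and convexity cannot be dropped from Theorem \ref{T4}.
\end{theorem}

\begin{proof}
\emph{The cells.} Over each $u$, the set $F^n(S)$ consists of $3^n$ discs of radius $2\lambda^n$. Their centres are
\[
\zeta(u)=\sum_{j=1}^n\lambda^{j-1}e^{2\pi iu_j},\qquad u_0=u,\quad 3u_j=u_{j-1}\bmod 1.
\]
Each branch satisfies $|\zeta'|<3$, and distinct centres over the same $u$ are at least $\lambda^{n-1}$ apart. Put $m=8n-4$ and $b=3^{-m}$, so that $\lambda^n=b/81$ and $\lambda^{n-1}=81b$.

Let $q$ be a probability density on $[0,1)$ with $\frac12\le q\le\frac32$. For each interval $[jb,(j+1)b)$ and each branch $\zeta$ over it, take the cell
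\[
\Big\{\big((j+s)b,\,z\big):\ 0\le s<1,\ \ \big|z-\zeta\big((j+\tfrac12)b\big)\big|\le5b\sqrt{q(s)}\Big\}.
\]
The radii lie between $3b$ and $6.2b$. So the cells are disjoint and cover $F^n(S)$. Every point $(u,z)$ of a cell has $|z-\zeta(u)|<8b$, and $\zeta(u)$ is at distance $81b$ from the centre of a disc of $F^{n-1}(S)$, whose radius is $162b$. Hence $X\subset F^{n-1}(S)$ and $F(X)\subset X$. Each cell has volume $25\pi b^3$ and diameter less than $13b$. It is convex if $q$ is concave. Under normalized volume on a cell, $s$ has density $q$.

\emph{The limit.} One step of the chain replaces the index $j$ by
\[
3^Tj+B\pmod{3^m},\qquad B=\lfloor3^Ts\rfloor .
\]
That is, it appends the block $B$ of $T$ ternary digits to $j$ and keeps the last $m$ digits. Successive blocks are independent and identically distributed. So, under any stationary vector, the first $m+T$ digits of $u$ form a sequence of such blocks, the first possibly truncated. The average in \eqref{seg} runs through each position of the block boundaries exactly once. Therefore, as $n\to\infty$, the $u$-marginal of the segment measure tends to
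\[
\nu=\frac1T\sum_{t=0}^{T-1}\text{law}\,(3^tZ\bmod1),\qquad Z=\sum_{i\ge1}3^{-Ti}B_i,
\]
where the $B_i$ are independent copies of $B$. The attractor is the natural extension of $u\mapsto3u$, so every limit $\mu$ has entropy $H(B)/T$. Below, $s^*=3^{-T}(B+\frac12)$ is the midpoint of the interval of length $3^{-T}$ that contains $s$.

\emph{Part (1).} Let $q_0$ be the density of $(W_1+2W_2)/3$, with $W_1,W_2$ independent and uniform on $[0,1]$. It is concave, symmetric about $\frac12$, and at most $\frac32$. Take $q=(1+q_0)/2$. The first digit of $B$ has law $(\frac7{24},\frac{10}{24},\frac7{24})$. So $H(B)\le T\log3-c$, which is the entropy bound.

Under both $q_0$ and $q$, the variable $3s\bmod1$ is uniform. So the last $T-1$ digits of each block are independent and uniform. For $1\le t<T$, the digit of $Z$ in place $t+1$ is then uniform and independent of all later digits. Hence $\E e^{2\pi i3^tZ}=0$ for these $t$. Put $\bar B=(3^T-1)/2$. By symmetry and independence,
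\[
-T\nu(\cos2\pi u)=\E\cos2\pi(Z-\tfrac12)=\prod_{i\ge1}\E\cos\big(2\pi3^{-Ti}(B-\bar B)\big).
\]
The factors with $i\ge2$ have product at least $\prod_{j\ge1}\cos(\pi3^{-j})>\frac25$.

The first factor is $\E\cos2\pi(s^*-\frac12)$. Under the uniform density this expectation is $0$. Under $q_0$ it is $\frac14$ if $T=1$. For $T\geq2$ we use $\E\cos2\pi(s-\frac12)=27/(8\pi^2)$ and $\E|s-s^*|=3^{-T}/4$, both under $q_0$, to get the lower bound
\[
\frac{27}{8\pi^2}-\frac\pi{18}>\frac16 .
\]
So under $q$ the first factor is at least $\frac1{12}$, and the whole product is at least $\frac1{30}$.

\emph{Part (2).} Put $\Psi(u)=\sum_{t<T}\sin(2\pi3^tu)$ and
\[
q(s)=1+\tfrac12\operatorname{sign}\Psi(s^*).
\]
Since $\Psi(1-u)=-\Psi(u)$, this is a probability density. We have $|\Psi'|\le\pi3^T$. So $\Psi$ differs from its value at the midpoint by at most $\pi/2$ on each interval of length $3^{-T}$. Hence
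\[
T\nu(\sin2\pi u)=\E\Psi(Z)\ge\frac12\int_0^1|\Psi(s^*)|\,ds-\frac\pi2\ge\frac12\|\Psi\|_{L^1}-\frac{3\pi}4 .
\]
The $L^1$ and $L^2$ norms of lacunary trigonometric sums are comparable \cite[Ch.~V]{Zy59}, and $\|\Psi\|_{L^2}^2=T/2$. So the right side is at least $c\sqrt T$ for large $T$.
\end{proof}

The loss in Theorem \ref{T1} also occurs on ordinary square grids. Take $F(x,y)=(x+2y,x+2y)$ on $\Tor^2$, with squares of side $3^{-m}$. The stationary chain lives on the diagonal squares. There the coordinate $u=(x+2y)/3$ follows the digit process above with $q=q_0$. The first digit of each block has law $(\frac14,\frac12,\frac14)$. So $\chi=\log3$, while the limit has entropy at most $\log3-\frac1{2T}\log\frac98$.

\section{Conclusion and Discussion}

The Markov chain on segments recovers the physical measure of the Lorenz attractor and of every transitive hyperbolic attractor. The segment length needed for a given accuracy does not grow as the partition is refined. On the other hand, Theorem \ref{T5} shows that small cells and good mixing are not enough by themselves. In general $T$ must also be large.

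This supports the comparison with the Reynolds average made in \cite{LL10}. Let $\Gamma\subset\R^d$ be a mixing hyperbolic attractor. Then $\Gamma^n$ is a mixing hyperbolic attractor of the product map, with SRB measure $\mu_*^{\otimes n}$. So, by \cite{Bo75}, for almost every choice of $n$ initial points in the basin, the average of their orbits is distributed in time as the mean of $n$ independent samples of $\mu_*$. Its covariance is that of $\mu_*$ divided by $n$, however close together the initial points are. The covariance of the segment measure, in contrast, converges to that of $\mu_*$.

Several questions remain open. We have no rate for the Lorenz attractor. We do not know whether the order $1/T$ holds for convex cells when $\dim E^u>1$. For the H\'enon map, the SRB property of the limit is conditional on the convergence of the exponents. Finally, our results concern the full chain with its exact transition probabilities. They say nothing about the deterministic segment linking and maximal probability orbits of \cite{LL10}.

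\end{document}
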